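\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
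\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Integration of Dorfman brackets to Lie rackoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a transitive Leibniz algebroid of first order, over a connected manifold of dimension at least two, integrates to a Lie rackoid if and only if it is the hemisemidirect product of an integrable Lie algebroid with a representation of its first jet algebroid. We also prove that a Courant algebroid does not integrate to a Lie rackoid if its anchor has rank at least two at some point.

This settles, for these two classes, the integration problem posed by Laurent-Gengoux and Wagemann. The proofs study the infinitesimal action of bisections on a Lie rackoid, a non-linear analogue of the natural lift of its bracket.
\end{abstract}

\maketitle
\tableofcontents

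\section{Introduction}
Jean-Louis Loday asked in 1993 for objects that are to Leibniz algebras what Lie groups are to Lie algebras \cite{Lo93}. Michael Kinyon then showed that the tangent space of a Lie rack, a manifold with an operation that imitates conjugation, is a Leibniz algebra, and that every finite-dimensional real Leibniz algebra arises in this way \cite{Ki07}. Constructions that return the Lie group for a skew-symmetric bracket were found by Covez in the local setting \cite{Co13}, and by Bordemann and Wagemann in the global one \cite{BoWa17}.

In geometry, Leibniz brackets appear on sections of vector bundles. The main examples are Courant algebroids \cite{LiWeXu97} and the brackets of exceptional generalised geometry \cite{Ba12}. Liu, Weinstein and Xu already asked which global object corresponds to a Courant algebroid. One line of answers leads to symplectic $2$-groupoids \cite{LiSe12,MeTa11}.

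Camille Laurent-Gengoux and Friedrich Wagemann opened a second line in 2016 with the notion of \emph{Lie rackoid} \cite{LaWa16}. A Lie rackoid retains from a Lie groupoid only the conjugation of arrows by bisections, and its tangent object is a Leibniz algebroid. They integrated in this sense the Courant-Dorfman bracket with its term $-\mathbf i_Yd\alpha$ removed. They name the integration of Leibniz algebroids as one of the most important open questions of the theory, propose the transitive case as a starting point, and expect discreteness conditions to appear \cite[\S7]{LaWa16}. Later they built an infinite-dimensional rackoid whose tangent algebroid has the standard Courant algebroid as a quotient \cite{LaWa20}. To our knowledge, no obstruction has been found so far, and it has remained undecided whether the standard Courant algebroid has a finite-dimensional integration.

This paper answers the question for transitive brackets of first order, and for Courant algebroids with a leaf of dimension at least two. In related work, Jotz Lean and Kirchhoff-Lukat \cite{JoKi18} replace a Dorfman bracket by a \emph{natural lift} of its sections to the total space of a vector bundle. The Jacobi identity then says that the lift preserves brackets. A Lie rackoid carries a lift of the same kind, by vector fields which are no longer linear, and we extract all obstructions from this lift.

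Section \ref{sec:lifts} studies the lift near a unit. In a Lie groupoid it is the sum of two vector fields, one of which evaluates a section at the target of an arrow and the other at its source. The rackoid axioms provide no such decomposition, and they allow the lift to depend on the section at other points as well. We show that the decomposition nevertheless exists on the level of Taylor series, wherever the anchor has rank at least two. Sections \ref{sec:main} and \ref{sec:examples} deduce from this our main results (Theorems \ref{thm:main} and \ref{thm:courant}).

\begin{theorem*}
All Lie rackoids are understood to be finite-dimensional.
\begin{enumerate}
\item Let $A$ be a transitive Leibniz algebroid of first order over a connected manifold of dimension at least two. Then $A$ integrates to a Lie rackoid if and only if there are an integrable Lie algebroid $L$ and a representation $\nabla$ of $J^1L$ on a vector bundle $V$ such that $A\cong L\oplus V$, with the anchor of $L$ and the bracket
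\[
\lb l_1+v_1,l_2+v_2\rb=[l_1,l_2]+\nabla_{j^1l_1}v_2 .
\]
\item A Courant algebroid, transitive or not, whose anchor has rank at least two at some point does not integrate to a Lie rackoid.
\end{enumerate}
\end{theorem*}

So the expected discreteness conditions do appear, but they are preceded by an algebraic obstruction, which is already present on $\R^2$. For brackets that are intransitive or of higher order we obtain a necessary condition (Theorem \ref{thm:I}), but no classification. Appendix \ref{app:examples} shows that neither the dimension hypothesis nor the order hypothesis can be dropped from (1).

\subsection*{Notation and conventions}
Manifolds are smooth, finite-dimensional and Hausdorff, and $n=\dim M$. Given a vector bundle $A\to M$ and an open set $U\subseteq M$, we write $\cA(U)$ for the space of sections with compact support in $U$. A \emph{distribution} is a continuous linear map from $\cA(U)$ to a finite-dimensional vector space. Spaces of formal power series carry their adic topology. The ideal of functions, or of Taylor series, that vanish at the point under consideration is written $\fm$.

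\section{Preliminaries on Leibniz algebroids, natural lifts and Lie rackoids}

\begin{definition}
A \textbf{Leibniz algebroid} is a vector bundle $A\to M$ with an anchor $\rho\colon A\to TM$ and an $\R$-bilinear bracket on $\Gamma(A)$ such that
\[
\lb a,\lb b,c\rb\rb=\lb\lb a,b\rb,c\rb+\lb b,\lb a,c\rb\rb,\qquad
\lb a,fb\rb=f\lb a,b\rb+\rho(a)(f)\,b .
\]
We always assume that the bracket is \textbf{local}: near each point, it is a differential operator of bounded order in its first entry. It is of \textbf{first order} if this order is at most one. The algebroid is \textbf{transitive} if $\rho$ is onto, and the bracket is then called a \textbf{Dorfman bracket}, as in \cite{JoKi18}.
\end{definition}

The axioms imply $\rho\lb a,b\rb=[\rho(a),\rho(b)]$ and $\lb\lb a,a\rb,b\rb=0$. The operator $\ad_a=\lb a,\cdot\rb$ is a derivation of $A$ over $\rho(a)$. If $\rho(a)$ vanishes at $x$, it induces an endomorphism $\ad_a(x)$ of $A_x$.

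The derivation $\ad_a$ corresponds to a linear vector field $\widehat{\ad_a}$ on the total space of $A$, and the Jacobi identity is equivalent to
\[
\bigl[\widehat{\ad_a},\widehat{\ad_b}\bigr]=\widehat{\ad_{\lb a,b\rb}} .
\]
We refer to this vector field as the natural lift, by analogy with \cite{JoKi18}. We call the flow $g_\tau$ of $\widehat{\ad_a}$ the \textbf{flow of $a$}. It consists of automorphisms of the Leibniz algebroid over the flow of $\rho(a)$, and $\frac{d}{d\tau}g_\tau b=-\lb a,g_\tau b\rb$.

\begin{remark}\label{rem:ode}
Assume that $\rho(b)=\partial_{z_1}$ in a chart centred at $x$. Then $\ad_b$ is $\partial_{z_1}$ plus a matrix. By solving a linear ordinary differential equation, we can write any germ or formal section $c$ at $x$ as $c=\lb b,z_1a\rb$, and then $a(x)=c(x)$. The same holds inside any subbundle preserved by $\ad_b$.
\end{remark}

\begin{example}\label{ex:courant}
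A \textbf{Courant algebroid} is a Leibniz algebroid with an invariant non-degenerate symmetric pairing such that $\lb a,b\rb+\lb b,a\rb=\cD\langle a,b\rangle$, where $\langle\cD f,a\rangle=\rho(a)(f)$. It satisfies $\rho(\cD f)=0$, $\lb\cD f,\cdot\rb=0$ and
\[
\lb fa,b\rb=f\lb a,b\rb-\rho(b)(f)\,a+\langle a,b\rangle\,\cD f .
\]
In particular it is of first order.
\end{example}

\begin{example}\label{ex:hemi}
Let $L$ be a Lie algebroid. Representations $\nabla$ of the jet algebroid $J^1L$ on a vector bundle $V$ are the same as actions $l\mapsto\nabla_{j^1l}$ of $\Gamma(L)$ by derivations of $V$ over $\rho(l)$ that are of first order in $l$. The bracket
\[
\lb l_1+v_1,l_2+v_2\rb=[l_1,l_2]+\nabla_{j^1l_1}v_2
\]
makes $L\oplus V$ a Leibniz algebroid of first order. It is the \textbf{hemisemidirect product} $L\ltimes V$, see \cite{KiWe01,LaWa16}.
\end{example}

Now consider a manifold $\cR$ with a submanifold $M$ of \emph{units} and two submersions $s,t\colon\cR\to M$ that restrict to the identity on $M$. A \textbf{bisection} is a section $\Sigma$ of $s$ for which $\underline\Sigma=t\circ\Sigma$ is a diffeomorphism. We identify it with its image in $\cR$.

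\begin{definition}[\cite{LaWa16}]
A \textbf{Lie rackoid} structure on $\cR$ assigns to each bisection $\Sigma$ a diffeomorphism $\Sigma\rhd$ of $\cR$, subject to the following conditions.
\begin{enumerate}
\item The maps $s$, $t$ and the inclusion of $M$ intertwine $\Sigma\rhd$ with $\underline\Sigma$, and the unit bisection acts as the identity.
\item $\Sigma\rhd(\Sigma'\rhd\gamma)=(\Sigma\rhd\Sigma')\rhd(\Sigma\rhd\gamma)$, where $\Sigma\rhd\Sigma'$ is the image of $\Sigma'$ under $\Sigma\rhd$.
\item If $\Sigma_u$ is a smooth family of bisections, then $(u,\gamma)\mapsto\Sigma_u\rhd\gamma$ is smooth.
\end{enumerate}
\end{definition}

Set $A=\ker Ts|_M$ and $\rho=Tt|_A$. The derivative of $\Sigma\rhd$ along the units is an automorphism $\Ad_\Sigma$ of the vector bundle $A$. Each $a\in\cA(M)$ is the velocity at $u=0$ of a family $\Sigma_u$ which equals the unit bisection for $u=0$ and outside a compact set. We define
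\[
\Xi(a)=\frac{d}{du}\Big|_{u=0}(\Sigma_u\rhd)\in\mathfrak X(\cR),\qquad
\lb a,b\rb=-\frac{d}{du}\Big|_{u=0}\Ad_{\Sigma_u}b .
\]
Up to sign conventions, this is the \textbf{tangent Leibniz algebroid} of \cite{LaWa16}. We say that $A$, and any Leibniz algebroid isomorphic to it, \textbf{integrates} to $\cR$.

The bisections that are trivial outside a given compact set form a Fr\'echet manifold, on which condition (3) is equivalent to smoothness \cite{KrMi97}. Hence $\Xi\colon\cA(M)\to\mathfrak X(\cR)$ is well-defined, linear and continuous. Condition (2) gives
\begin{equation}\label{eq:Ad}
(\Sigma\rhd)_*\Xi(b)=\Xi(\Ad_\Sigma b).
\end{equation}
By differentiating \eqref{eq:Ad} and condition (1), we find:
\begin{itemize}
\item[(L1)] $[\Xi(a),\Xi(b)]=\Xi\lb a,b\rb$;
\item[(L2)] $\Xi(a)$ is $s$-related and $t$-related to $\rho(a)$, and it restricts to $\rho(a)$ on $M$;
\item[(L3)] $\lb a,b\rb=[\Xi(a),Y]|_M$ for each vector field $Y$ on $\cR$ with $Y|_M=b$.
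\end{itemize}
Thus $\Xi$ is a non-linear lift, and its linearisation along the units is the natural lift. The following lemma is proved in Appendix \ref{app:monodromy}.

\begin{lemma}\label{lem:complete}
If $a_\tau$ is a time-dependent section supported in a fixed compact set, then $\Xi(a_\tau)$ is complete. Its flow $\phi_\tau$ and the flow $g_\tau$ of $a_\tau$ satisfy $(\phi_\tau)_*\Xi(b)=\Xi(g_\tau b)$.
\end{lemma}

\section{Non-linear lifts near a unit}\label{sec:lifts}
In this section $A$ is a Leibniz algebroid that integrates to a Lie rackoid $\cR$ of dimension $d$. We do not assume that $A$ is transitive or of first order.

\subsection{Supports}
Our first lemma is in the tradition of the work of Shanks and Pursell on Lie algebras of vector fields \cite{ShPu54}, and of Epstein and Thurston on natural bundles \cite{EpTh79}. It holds for every local bracket.

\begin{lemma}\label{lem:support}
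Let $U\subseteq M$ be open and let $\mathcal H\subseteq\cA(U)$ be a subalgebra of codimension at most $k$. Call an open set $W\subseteq U$ \emph{good} if $\lb\cA(W),\cA(W)\rb\subseteq\mathcal H$. Then the set $Z$ of points without a good neighbourhood has at most $2k$ elements, and $U\setminus Z$ is good.
\end{lemma}

\begin{proof}
Take $2k+1$ disjoint open sets $W_i$, and let $D_i$ be the image of $\cA(W_i)$ in $\cA(U)/\mathcal H$. Choose a set $P$ of at most $k$ indices with $\sum_{j\in P}D_j=\sum_jD_j$. Then choose a set $P'$ of at most $k$ other indices with $\sum_{j\in P'}D_j=\sum_{j\notin P}D_j$. Let $i$ be a remaining index and let $a,b\in\cA(W_i)$. There are $a'\in\sum_{P}\cA(W_j)$ and $b'\in\sum_{P'}\cA(W_j)$ with $a-a',b-b'\in\mathcal H$. By locality,
\[
\lb a,b\rb=\lb a-a',b-b'\rb\in\mathcal H .
\]
So $W_i$ is good, and $|Z|\le 2k$.

Two sections in $\cA(U\setminus Z)$ can be cut into finitely many pieces such that any two pieces with intersecting supports lie in a common good set. This proves the last claim.
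\end{proof}

From now on we fix a point $x\in M$ at which $\rho$ has rank at least two. By the splitting theorem for singular foliations \cite{AnSk09,AnZa13}, there are a chart $U\cong\R^n$ centred at $x$, with coordinates $z_1,\dots,z_n$, and sections $b_1,b_2$ over $U$ with $\rho(b_i)=\partial_{z_i}$. Let $B\subset U$ be the open unit ball, and let $g$ be the flow of $b_1$ at time $3$. We use the same letter for the underlying translation, which moves $B$ off itself.

A distribution $u$ on $U$ is \textbf{invariant on $W$} if it vanishes on $\lb\cA(W),\cA(W)\rb$. In that case $u(g_\tau a)$ is independent of $\tau$, for the flow $g_\tau$ of any section, as long as $g_\tau a$ is supported in $W$.

\begin{lemma}\label{lem:displace}
If $u$ is invariant on $U\setminus Z$ for a finite set $Z$, then $u-u\circ g$ is supported in $Z\cup g^{-1}Z$.
\end{lemma}

\begin{proof}
The distribution $u-u\circ g$ vanishes near each point $p$ for which the segment from $p$ to $gp$ misses $Z$. So its support lies in finitely many lines parallel to the $z_1$-axis. It is also invariant on the complement of $Z\cup g^{-1}Z$. On this complement its support is therefore locally preserved by the flow of $\partial_{z_2}$, and must be empty.
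\end{proof}

\subsection{The formal lift}
Let $\fg=J^\infty_xA$ be the Leibniz algebra of formal sections at $x$. Let $\cO$ be the ring of Taylor series at the unit $x$ of functions on $\cR$, and let $Q=\cO[[z_1,\dots,z_n]]$ be the corresponding ring for $\cR\times M$ at $(x,x)$. A continuous linear map $\lambda\colon\fg\to\Der\cO$ extends $\cO$-linearly and continuously to the $Q$-module $\cO\mathbin{\hat\otimes}\fg$. So $\lambda(fa)$ is defined for $f\in Q$ and $a\in\fg$.

\begin{proposition}\label{prop:formal}
There is a unique linear map $\lambda\colon\fg\to\Der\cO$ such that $\lambda\lb a,b\rb$ is the Taylor series of $\Xi\lb a,b\rb$ for all $a,b$ supported sufficiently close to $x$. It is continuous and has the following properties.
\begin{enumerate}
\item $[\lambda(a),\lambda(b)]=\lambda\lb a,b\rb$, and $\lambda(a)$ is $s$-related and $t$-related to $\rho(a)$.
\item If $\rho(a)(x)=0$, then $\lambda(a)$ vanishes at $x$, and $[\lambda(a),Y](x)=\ad_a(x)Y(x)$ for all $Y\in\Der\cO$ with $Y(x)\in A_x$.
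\item Let $\fa=\{f\in Q\mid\lambda(fa)=0\text{ for all }a\in\fg\}$. Then $\fa$ is an ideal, and $S=Q/\fa$ is a finitely generated torsion-free $\cO$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness follows from Remark \ref{rem:ode}. For existence, we study the vector fields $\Lambda(a)=\Xi(a-ga)$, with $a\in\cA(B)$.

By (L2), the lifts of all elements of $\cA(U\setminus\{x\})$ vanish at $x$. Those elements whose lift has vanishing $k$-jet at $x$ thus form a closed ideal of finite codimension. The flows of elements of $\cA(U\setminus\{x\})$ preserve this ideal, since they induce linear differential equations on the quotient. So they preserve the finite set that Lemma \ref{lem:support} attaches to it. This set is then empty, because the anchor vanishes nowhere on $U$. We conclude that
\begin{equation}\label{eq:flat}
\Xi\lb a,b\rb\text{ is flat at }x\quad\text{for all }a,b\in\cA(U\setminus\{x\}).
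\end{equation}
In other words, each Taylor coefficient of $\Xi(a)$ at $x$ is a distribution in $a$ which is invariant on $U\setminus\{x\}$. By Lemma \ref{lem:displace}, each Taylor coefficient of $\Lambda(a)$ is a distribution on $B$ supported at $x$. So it depends on a finite jet of $a$, and the Taylor series of $\Lambda$ defines a continuous map $\lambda$.

For $a,b\in\cA(B)$, locality and (L1) give
\[
\Lambda\lb a,b\rb=\Xi\lb a,b\rb-\Xi\lb ga,gb\rb,\qquad
[\Lambda(a),\Lambda(b)]=\Xi\lb a,b\rb+\Xi\lb ga,gb\rb .
\]
By \eqref{eq:flat}, both have the Taylor series of $\Xi\lb a,b\rb$. The remaining statements in (1) and (2) follow from (L2) and (L3), since $ga$ vanishes near $x$.

It remains to prove (3). By continuity, $\fa$ is an ideal. For $\gamma\in\cR$, the kernel of $a\mapsto\Xi(a)(\gamma)$ is a subalgebra of codimension at most $d$. By Lemmas \ref{lem:support} and \ref{lem:displace}, the distribution $a\mapsto\Lambda(a)(\gamma)$ is supported on at most $4d$ points. As $\Xi$ is continuous, its order is bounded by an integer $m$ for all $\gamma$ in a compact neighbourhood of $x$.

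Choose a frame $(e_j)$ of $A$ over $U$, coordinates on $\cR$ near $x$, and a function $\chi\in C_c^\infty(B)$ equal to $1$ near $x$. Consider the infinite matrix whose rows are indexed by monomials $z^\alpha$, and whose entries in that row are the components of the vectors $\Lambda(\chi z^{\alpha+\beta}e_j)(\gamma)$ for all $\beta$ and $j$. A row depends linearly on the $m$-jets of $z^\alpha$ at $4d$ points or fewer. So the rank is at most $K=4d\binom{n+m}{n}$, and all minors of size $K+1$ vanish for $\gamma$ near $x$. Their Taylor series vanish as well. By multilinearity and continuity, the image of the $\cO$-linear map
\[
Q\to\prod\cO,\qquad f\mapsto\bigl(\text{components of }\lambda(fz^\beta e_j)\bigr)_{\beta,j},
\]
has rank at most $K$. The kernel of this map is $\fa$. Projection to $K$ suitable factors therefore embeds $S$ in $\cO^K$, and $\cO$ is a Noetherian domain.
\end{proof}

\subsection{Separating the target from the source}
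One should think of $\Spec S$ as the family of finite sets on which the lift evaluates a section. It contains the graphs of $s$ and $t$, and it may have further components. Appendix \ref{app:separate} shows that the two graphs cannot be joined by a chain of components that meet in codimension one. This yields the following result.

\begin{theorem}\label{thm:separate}
There is a canonical linear map $\lambda_t\colon\fg\to\Der\cO$ such that, for all $a,b\in\fg$,
\begin{enumerate}
\item $\lambda_t(a)$ is $t$-related to $\rho(a)$ and $s$-related to $0$,
\item $\lambda_t\lb a,b\rb=[\lambda(a),\lambda_t(b)]$,
\item $\lambda_t\lb a,a\rb=0$.
\end{enumerate}
\end{theorem}

For a Lie groupoid, $\lambda_t(a)$ is the right-invariant extension of $a$. Evaluating $\lambda_t$ at the unit gives an obstruction in which $\cR$ no longer appears.

\begin{theorem}\label{thm:I}
Assume that $A$ integrates to a Lie rackoid and that $\rho$ has rank at least two at $x$. Then there is a linear map $I_x\colon J^\infty_xA\to A_x$ such that
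\begin{enumerate}
\item $\rho(I_xa)=\rho(a)(x)$,
\item $I_x\lb a,b\rb=\ad_a(x)\,I_xb$ whenever $\rho(a)(x)=0$,
\item $I_x\lb a,a\rb=0$.
\end{enumerate}
If $A$ is of first order, then $I_xa$ depends only on $a(x)$.
\end{theorem}

\begin{proof}
Set $I_xa=\lambda_t(a)(x)$. This vector lies in $\ker Ts=A_x$. The three identities follow from Theorem \ref{thm:separate} and Proposition \ref{prop:formal}(2).

Let $A$ be of first order and let $c(x)=0$. By Remark \ref{rem:ode}, $c=\lb b_1,a\rb$ with $a\in\fm^2\fg$. Then $\ad_a(x)=0$, and so (3) and (2) give $I_xc=-I_x\lb a,b_1\rb=0$.
\end{proof}

\section{Dorfman brackets and Lie rackoids}\label{sec:main}
Let $A$ now be a transitive Leibniz algebroid over a connected manifold $M$. Near any point $x$, compositions of the flows of $n$ suitable sections identify the fibres of $A$ smoothly with $A_x$. So a family of subspaces, or of endomorphisms, of the fibres is smooth if it is preserved by all flows.

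This applies to the spaces
\[
N_x=\operatorname{span}\{\lb a,a\rb(x)\mid a\in\Gamma(A)\}.
\]
They form a subbundle $N\subseteq\ker\rho$ with $\lb\Gamma(A),\Gamma(N)\rb\subseteq\Gamma(N)$. Since all symmetrised brackets are sections of $N$, we also have $\lb\Gamma(N),\Gamma(A)\rb\subseteq\Gamma(N)$. Hence $A/N$ is a transitive Lie algebroid. For $A=L\ltimes V$ we find $N=V$ and $A/N=L$.

\begin{theorem}\label{thm:main}
Let $A$ be a transitive Leibniz algebroid of first order over a connected manifold of dimension $n\geq2$. Then $A$ integrates to a Lie rackoid if and only if the following two conditions hold.
\begin{enumerate}
\item $A$ is isomorphic to a hemisemidirect product $L\ltimes N$.
\item The Lie algebroid $L\cong A/N$ integrates to a Lie groupoid.
\end{enumerate}
\end{theorem}

The theorem follows from the next three propositions, in which we keep its hypotheses on $A$ and $M$.

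\begin{proposition}\label{prop:split}
If $A$ integrates to a Lie rackoid, then the maps $I_x$ of Theorem \ref{thm:I} form a smooth projection $I\colon A\to A$ with kernel $N$. Its image $L$ is a Lie algebroid, and $A=L\ltimes N$.
\end{proposition}

\begin{proof}
The maps $I_x$ are endomorphisms of the fibres, and they are canonically determined by $s$, $t$ and $\Xi$. By Lemma \ref{lem:complete} they are preserved by all flows. So $I$ is smooth and $I\lb a,b\rb=\lb a,Ib\rb$. Moreover $\rho I=\rho$ and $I(N)=0$.

The induced endomorphism $\bar I$ of $A/N$ satisfies $\bar I[a,b]=[a,\bar Ib]$, hence also $\bar I[a,b]=[\bar Ia,b]$ by skew-symmetry. Replacing $b$ by $fb$ in the second identity gives $\rho(a)(f)\,\bar Ib=\rho(a)(f)\,b$. So $\bar I$ is the identity, and $I$ is a projection with kernel $N$.

The image $L$ is preserved by all $\ad_a$. It is therefore a subalgebroid isomorphic to $A/N$, and $\lb v,l\rb\in\Gamma(N)\cap\Gamma(L)=0$ for $v\in\Gamma(N)$ and $l\in\Gamma(L)$. It follows that $\lb l,v\rb=\lb l,v\rb+\lb v,l\rb$, so that $\ad_{\lb l,v\rb}=0$. By Remark \ref{rem:ode}, every section of $N$ is locally of the form $\lb l,v\rb$. Hence $\lb\Gamma(N),\Gamma(A)\rb=0$, and the bracket is the one in Example \ref{ex:hemi}.
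\end{proof}

\begin{proposition}\label{prop:monodromy}
In the situation of Proposition \ref{prop:split}, $L$ integrates to a Lie groupoid.
\end{proposition}

The proof is given in Appendix \ref{app:monodromy}. For the converse we use the hemisemidirect rackoids of \cite{LaWa16}, which extend the linear racks of \cite{Ki07}. The point to check is that all bisections can be made to act.

\begin{proposition}\label{prop:exist}
If $L$ is transitive and integrable, then $L\ltimes V$ integrates to a Lie rackoid for each representation $V$ of $J^1L$.
\end{proposition}

\begin{proof}
Let $\cG$ be the source-simply connected groupoid of $L$. Assume first that $V$ is a representation of the groupoid $J^1\cG$ of $1$-jets of local bisections. Then each bisection $\beta$ of $\cG$ acts on $V$ through $j^1\beta$. Let $\cR=\{(h,v)\mid h\in\cG,\ v\in V_{s(h)}\}$, with the source and target of $\cG$ and the units $(1_x,0)$. A bisection of $\cR$ is a pair $(\beta,\nu)$ with $\nu\in\Gamma(V)$, and we set
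\[
(\beta,\nu)\rhd(h,v)=(\beta h\beta^{-1},\beta\cdot v).
\]
The first component of $(\beta,\nu)\rhd(\beta',\nu')$ is $\beta\beta'\beta^{-1}$, so this operation is self-distributive. Its tangent Leibniz algebroid is $L\ltimes V$.

It remains to integrate the given representation to $J^1\cG$. Let $H$ be the isotropy group of $\cG$ at a point $x$, and $\fh$ its Lie algebra. The isotropy group of $J^1\cG$ is
\[
J=(GL_n\times H)\ltimes\Hom(\R^n,\fh).
\]
A source fibre of $J^1\cG$ is a bundle over a simply connected source fibre of $\cG$, with fibre $GL_n\ltimes\Hom(\R^n,\fh)$. So the fundamental group of each of its components is generated by loops in $SL_n(\R)$. Every finite-dimensional representation of $\mathfrak{sl}_n(\R)$ integrates to $SL_n(\R)$. Hence our representation integrates to the source-connected subgroupoid of $J^1\cG$. The isotropy group $J^0$ of this subgroupoid contains $\Hom(\R^n,\fh)$, projects onto $H$, and meets $GL_n$ in $GL_n^+$. By transitivity it suffices to extend the representation $\pi$ of $J^0$ on $V_x$ to $J$.

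Let $E$ be the action of the identity matrix in $\mathfrak{gl}_n$. Decompose $V_x\otimes\mathbb C$ according to the generalised eigenvalue $w$ of $E$ and the character $j\in\mathbb Z/n$ of the centre of $SL_n(\mathbb C)$. Let $D$ be the real operator which acts on each piece by the least integer $k\geq\operatorname{Re}w$ with $k\equiv j$ modulo $n$. Together, $\mathfrak{sl}_n$ and $D$ integrate to an algebraic representation $\theta$ of $GL_n$. Elements of $\Hom(\R^n,\fh)$ lower $w$, $j$ and $k$ by one, and so they commute with $E-D$. Therefore
\[
\tilde\theta(g)=\theta(g)\,|\det g|^{(E-D)/n}
\]
extends $\pi$ from $GL_n^+$ to $GL_n$, compatibly with the action of $\Hom(\R^n,\fh)$.

For $(g,h)\in J^0$, the operator $\psi(h)=\tilde\theta(g)^{-1}\pi(g,h)$ is independent of $g$. It commutes with $\mathfrak{gl}_n$, and hence with $\tilde\theta$. So $\psi$ is a representation of $H$, and $(g,h)\mapsto\tilde\theta(g)\psi(h)$ yields the required extension.
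\end{proof}

\subsection{Links to known results on Lie racks and on the integration of Courant algebroids}
When $M$ is a point, the conditions in Theorem \ref{thm:I} are satisfied by the zero map, and indeed every Leibniz algebra integrates to a Lie rack \cite{Ki07,BoWa17}. Hemisemidirect products form a special class in that setting, the split Leibniz algebras of \cite{Ki07}. Theorem \ref{thm:main} shows that a surjective anchor of rank at least two forces a first order bracket into this class.

Finite dimension enters through Lemma \ref{lem:support} and Proposition \ref{prop:formal}(3). The rackoid of \cite{LaWa20} is a space of paths, and its lift evaluates a section along a whole path. Our results show that no finite-dimensional rackoid can replace it. They do not concern the $2$-groupoids of \cite{LiSe12,MeTa11}.

\section{Standard examples}\label{sec:examples}

\subsection{Courant algebroids}
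Here Theorem \ref{thm:I} can be applied directly, without transitivity.

\begin{theorem}\label{thm:courant}
A Courant algebroid whose anchor has rank at least two at some point does not integrate to a Lie rackoid. In particular, no exact Courant algebroid over a manifold of dimension at least two does.
\end{theorem}

\begin{proof}
Assume the contrary. Take $x$, $z_i$, $b_i$ as in Section \ref{sec:lifts}, and set $a=z_1\cD z_2$. By Example \ref{ex:courant} we have $\rho(a)=0$ and
\[
\lb a,c\rb=\rho(c)(z_2)\,\cD z_1-\rho(c)(z_1)\,\cD z_2
\]
for all sections $c$. In particular $\lb a,b_1\rb=-\cD z_2$. Since $z_2=\langle z_2b_2,\cD z_2\rangle$, this is a symmetrised bracket, and Theorem \ref{thm:I}(3) gives $I_x\lb a,b_1\rb=0$. On the other hand $\rho(I_xb_1)=\partial_{z_1}$, so Theorem \ref{thm:I}(2) gives
\[
I_x\lb a,b_1\rb=\ad_a(x)\,I_xb_1=-\cD z_2(x).
\]
This vector is not zero, because its pairing with $b_2(x)$ is $-1$.
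\end{proof}

The proof uses only the continuity of $\Xi$ and (L1)--(L3) near the units. So shrinking $\cR$ to a neighbourhood of the units does not avoid the obstruction.

\subsection{Brackets on differential forms}
Let $M$ be connected with $n\ge2$, and let $0\le k\le n$. The Dorfman bracket
\[
\lb X+\alpha,Y+\beta\rb=[X,Y]+\pounds_X\beta-\mathbf i_Yd\alpha
\]
on $TM\oplus\wedge^kT^*M$ integrates to a Lie rackoid exactly when $k=0$ or $k=n$. For $k=0$ it is a trivial transitive Lie algebroid, and for $k=n$ it is a hemisemidirect product. In the other cases, the forms $\lb X,\alpha\rb+\lb\alpha,X\rb=d\,\mathbf i_X\alpha$ span $N=\wedge^kT^*M$, while $\lb\alpha,\cdot\rb\neq0$ whenever $d\alpha\neq0$. So condition (1) of Theorem \ref{thm:main} fails.

The same two observations, applied to $2$-forms, exclude the bracket of $E_7$-exceptional generalised geometry \cite{Ba12}.

\subsection{Transitive Lie algebroids}
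For a Lie algebroid we have $N=0$. So in dimension at least two, a transitive Lie algebroid integrates to a Lie rackoid if and only if it integrates to a Lie groupoid. The non-integrable examples of Almeida and Molino \cite{AlMo85} remain non-integrable in the larger category.

\appendix

\section{On the proof of Theorem \ref{thm:separate}}\label{app:separate}
We use two results from commutative algebra. A Noetherian space is \emph{connected in dimension $k$} if it cannot be disconnected by removing a closed subset of dimension less than $k$.
\begin{itemize}
\item \emph{Seidenberg's theorem} \cite{Se67}. If a derivation of a Noetherian $\mathbb Q$-algebra preserves an ideal, then it preserves each prime which is minimal over that ideal.
\item \emph{Grothendieck's connectedness theorem} \cite[XIII, Th\'eor\`eme 2.1]{SGA2}, see also \cite[Chapter 19]{BrSh13}. Let $C$ be a complete Noetherian local ring. Assume that $\Spec C$ is connected in dimension $k$ and that its irreducible components have dimension greater than $k$. If $f_1,\dots,f_j$ lie in the maximal ideal and $j\le k$, then $\Spec C/(f_1,\dots,f_j)$ is connected in dimension $k-j$.
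\end{itemize}

We keep the notation of Proposition \ref{prop:formal}. For $a\in\fg$, let $\delta_a$ be the derivation of $Q$ which acts by $\lambda(a)$ on $\cO$ and by $\rho(a)$ on the variables $z_i$. The Leibniz rule gives
\begin{equation}\label{eq:delta}
[\lambda(a),\lambda(fb)]=\lambda\bigl(\delta_a(f)\,b+f\lb a,b\rb\bigr)
\end{equation}
for $f\in Q$ and $b\in\fg$; it suffices to check this for $f$ a monomial. Hence $\delta_a$ preserves $\fa$, and so it preserves each prime that is minimal over $\fa$.

Since $S$ is finite and torsion-free over $\cO$, each of these minimal primes $\fp$ satisfies $\fp\cap\cO=0$ and $\dim Q/\fp=d$. Let $\fp_t=(z_i-t^*z_i)_{i}$ be the ideal of the graph of $t$, and write $f|_t$ for the class of $f$ in $Q/\fp_t=\cO$. Define $\fp_s$ and $f|_s$ in the same way. By Proposition \ref{prop:formal}(1),
\begin{equation}\label{eq:st}
\lambda(fa)(t^*h)=f|_t\cdot t^*(\rho(a)h),\qquad
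\lambda(fa)(s^*h)=f|_s\cdot s^*(\rho(a)h)
\end{equation}
for $h\in\R[[z]]$. Taking $a=b_1$ and $h=z_1$, we see that $\fp_s$ and $\fp_t$ contain $\fa$. For dimension reasons they are minimal over $\fa$.

Call two minimal primes $\fp,\fp'$ \emph{adjacent} if $\dim Q/(\fp+\fp')\geq d-1$. Let $T$ be the set of minimal primes that are joined to $\fp_t$ by a chain of adjacent ones.

\begin{lemma}\label{lem:sT}
The prime $\fp_s$ does not belong to $T$.
\end{lemma}

\begin{proof}
We first construct an invariant formal surface in $\cR$. Let $\mathfrak{sl}_2$ be the Lie algebra of trace-free linear vector fields in the variables $z_1,z_2$, and let $\fg_1=\rho^{-1}(\mathfrak{sl}_2)\subseteq\fg$. The space $\fg_1$ is linearly compact and $\lambda$ is continuous. So $\lambda(\fg_1)$ is a closed Lie algebra of formal vector fields, all of which vanish at $x$. The rule $\lambda(a)\mapsto\rho(a)$ maps it onto $\mathfrak{sl}_2$ and factors through $1$-jets. By Levi's theorem, $\mathfrak{sl}_2$ lifts successively to the finite-dimensional Lie algebras of $k$-jets of elements of $\lambda(\fg_1)$. In the limit, it lifts to $\lambda(\fg_1)$.

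By complete reducibility there are formal coordinates on $\cR$ in which this action of $\mathfrak{sl}_2$ is linear. The map $Tt-Ts\colon T_x\cR\to T_xM$ is equivariant, and its image contains the plane spanned by $\partial_{z_1}$ and $\partial_{z_2}$. So some two-dimensional subrepresentation is mapped isomorphically onto this plane. It defines an invariant formal surface $Y=\Spec\R[[y_1,y_2]]$. This surface is cut out by $d-2$ coordinates, and $s|_Y\neq t|_Y$.

Assume now that $\fp_s\in T$, and let $C=Q/\bigcap_{\fp\in T}\fp$. All components of $\Spec C$ have dimension $d$, and $\Spec C$ is connected in dimension $d-1$. Let $Z\subseteq\Spec C$ be the preimage of $Y$. By Grothendieck's theorem, $Z$ remains connected when its closed point is removed.

The scheme $Z$ is finite over $Y$, and it contains the graphs $Y_s\neq Y_t$ of $s|_Y$ and $t|_Y$. These have dimension two, so they are irreducible components of $Z$. The ideal of the union $Z'$ of all components oth than $Y_t$ restricts to a non-zero ideal of $\R[[y_1,y_2]]$ on $Y_t\cong Y$. By Seidenberg's theorem, applied to the derivations $\delta_a$, this ideal is $\mathfrak{sl}_2$-invariant. Let $k$ be the least order of its elements. Its terms of order $k$ span a non-zero subrepresentation of $\fm^k/\fm^{k+1}$, which is irreducible. By Nakayama's lemma the ideal contains $\fm^k$.

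So $Y_t$ and $Z'\sup​seteq Y_s$ meet only in the closed point. Removing this point disconnects $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separate}]
Let $\K$ be the fraction field of $\cO$. The Artinian ring $S_\K=S\otimes_\cO\K$ has one local factor for each minimal prime. Let $e\in S_\K$ be the idempotent which equals $1$ on the factors in $T$ and $0$ on the others. We define
\begin{equation}\label{eq:lambdat}
\lambda_t(a)=\lambda(ea)\in\K\otimes_\cO\Der\cO ,
\end{equation}
using any representative of $e$ in $Q_\K=Q\otimes_\cO\K$. The ring $Q$, the ideal $\fa$, the set $T$ and hence $\lambda_t$ are independent of all choices.

Let $\mathfrak q\subset\cO$ be a prime of height one. Each prime of $S\otimes\cO_{\mathfrak q}$ comes from a prime of $S$ whose quotient has dimension at least $d-1$. So the components in $T$ do not meet the other components in $\Spec(S\otimes\cO_{\mathfrak q})$, and $e$ lies in $S\otimes\cO_{\mathfrak q}$. The coefficients of $\lambda_t(a)$ therefore lie in $\cO_{\mathfrak q}$ for every such $\mathfrak q$. Since $\cO$ is normal, $\lambda_t(a)\in\Der\cO$.

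We have $e|_t=1$, and $e|_s=0$ by Lemma \ref{lem:sT}. So (1) follows from \eqref{eq:st}. The derivation of $S_\K$ induced by $\delta_a$ kills idempotents, so (2) follows from \eqref{eq:delta}.

For (3), let $k\geq1$ bound the order of the bracket. Idempotents lift modulo nilpotent ideals, so we may represent $e$ by an element $f\in Q_\K$ with $f^2-f\in\fa^{k+1}Q_\K$. Then $2f-1$ is invertible modulo this ideal, and $(2f-1)\partial_{z_i}f\in\fa^kQ_\K$. It follows that the $z$-derivatives of $f$ of orders $1,\dots,k$ all lie in $\fa Q_\K$. Extend the bracket of $\fg$ continuously and $\cO$-bilinearly, and then $\K$-bilinearly. By Proposition \ref{prop:formal}(1), $\lambda$ vanishes on symmetrised brackets, and we obtain
\[
2\lambda_t\lb a,a\rb=\lambda\bigl(2f\lb a,a\rb\bigr)=\lambda\bigl(\lb fa,a\rb+\lb a,fa\rb\bigr)=0.\qedhere
\]
\end{proof}

\section{On the proofs of Lemma \ref{lem:complete} and Proposition \ref{prop:monodromy}}\label{app:monodromy}

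\begin{proof}[Proof of Lemma \ref{lem:complete}]
Let $a_\tau$ be supported in the compact set $C$, and let $\gamma$ be an integral curve of $\Xi(a_\tau)$ defined on $[0,T_0)$ with $T_0<\infty$. Choose a smooth family of bisections $\Sigma_{\tau,u}$, trivial for $u=0$ and outside $C$, with velocity $a_\tau$ at $u=0$.

For $T<T_0$ and large $k$, let $h_k$ be the composition of the diffeomorphisms $\Sigma_{jT/k,\,T/k}\rhd$ for $j=0,\dots,k-1$, applied in this order. Let $\Ad_k$ be its linearisation along the units. These are consistent one-step approximations of the flows on $\cR$ and on $A$. By the convergence theorem for such approximations, $h_k^{-1}(\gamma(T))\to\gamma(0)$, and $\Ad_k^{-1}\to g_T^{-1}$ over $C$ with all derivatives.

The sections $g_T^{-1}a_\tau$ with $T,\tau\in[0,T_0+1]$ form a compact set, and $\Xi$ is continuous. So there is a $\delta>0$, independent of $T$, with the following property. For large $k$, the integral curve of $\Xi(\Ad_k^{-1}a_\tau)$ that starts at $h_k^{-1}(\gamma(T))$ at time $T$ exists until time $T+\delta$. By \eqref{eq:Ad}, its image under $h_k$ continues $\gamma$. Taking $T$ close to $T_0$ extends $\gamma$ beyond $T_0$. Negative times are treated in the same way.

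The last claim follows by differentiating $(\phi_\tau^{-1})_*\Xi(g_\tau b)$ and using (L1).
\end{proof}

We recall the integrability criterion of Crainic and Fernandes \cite{CrFe03} for a transitive Lie algebroid $L$. Let $\mathfrak z_p$ be the centre of the isotropy algebra at $p$. These centres form a flat vector bundle, whose local parallel sections $c$ satisfy $\ad_c=0$. The monodromy group $\mathcal M_p\subseteq\mathfrak z_p$ consists of the vectors which, seen as constant $L$-paths, are $L$-homotopic to zero. It is invariant under parallel transport. It is a subquotient of $\pi_2(M,p)$, through a boundary map that is natural under restriction to open sets. The algebroid is integrable if and only if $\mathcal M_p$ is discrete.

If $n=2$, then $\mathcal M_p$ is cyclic and hence discrete. So we assume from now on that $n\geq3$, and that $L\subseteq A$ is as in Proposition \ref{prop:split}.

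For sections $a,b$ of $L$ we have
\[
[a,fb]-[fa,b]=\rho(a)(f)\,b+\rho(b)(f)\,a .
\]
Let $b$ have small support, and choose $a$ and $f$ with $\rho(a)(f)=1$ near that support. Applying the identity to $b$ and to $\rho(b)(f)\,a$ shows that $b$ is a sum of brackets of sections with small support. This has two consequences. First, $\lambda(l)$ is the Taylor series of $\Xi(l)$ for all $l\in\Gamma(L)$ supported near $x$. Second, by Lemma \ref{lem:support}, the distribution $l\mapsto\Xi(l)(\gamma)$ on sections of $L$ is supported on a set $Z_\gamma$ of at most $2d$ points.

\begin{lemma}\label{lem:period}
Let $p\in Z_\gamma$, and let $c$ be a parallel section of $\mathfrak z$ near $p$ such that $\R c(p)$ lies in the closure of $\mathcal M_p$. Let $\chi$ be a cut-off function equal to $1$ near $p$, with small support. Then $\Xi(\chi c)(\gamma)=0$.
\end{lemma}

\begin{proof}
Let $W=(M\setminus Z_\gamma)\cup\{p\}$, and let $r\geq1$ bound the order of the distribution at $p$. Let $\mathcal B$ be the Lie algebra of compactly supported sections of $L|_W$ whose anchor vanishes at $p$. The sections vanishing to order $r+1$ at $p$ form an ideal $\mathcal B_r$, which is preserved by the flows of $\mathcal B$. Their lifts vanish at $\gamma$, and hence on the whole $\mathcal B$-orbit of $\gamma$. This orbit is an immersed submanifold \cite{Su73}, on which the finite-dimensional Lie algebra $\mathcal B/\mathcal B_r$ acts by complete vector fields. By Palais' theorem \cite{Pa57}, the simply connected group $G$ of $\mathcal B/\mathcal B_r$ acts on it.

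For $v\in\mathfrak z_p$, let $c_v$ be the parallel extension of $v$, and let $\bar v$ be the class of $\chi c_v$ in $\mathcal B/\mathcal B_r$. This class is central. The stabiliser of $\gamma$ in $G$ is closed, so it suffices to show that $\exp(2\bar v)$ fixes $\gamma$ for each $v\in\mathcal M_p$.

Since $n\geq3$, the map $\pi_2(W)\to\pi_2(M)$ is onto. So the homotopy from $0$ to $v$ can be chosen in $L|_W$. Extend it to a family of sections $\xi(\epsilon,\tau)$, with $\epsilon,\tau\in[0,1]$, compactly supported in $W$ and with $\xi(0,\tau)=0$ and $\xi(1,\tau)=\chi c_v$. Let $\eta$ be the solution of
\[
\partial_\tau\eta-\partial_\epsilon\xi=[\eta,\xi],\qquad\eta(\epsilon,0)=0 .
\]
The homotopy condition says that $\eta(\epsilon,1)$ vanishes at $p$ \cite[Proposition 1.3]{CrFe03}. By (L1), the vector fields $\partial_\tau+\Xi(\xi)$ and $\partial_\epsilon+\Xi(\eta)$ commute. By Lemma \ref{lem:complete}, the time-one flows of $\Xi(\chi c_v)$ and of $\Xi(\eta(\cdot,1))$ therefore agree. In the same way the flows of $\chi c_v$ and of $\eta(\cdot,1)$ agree on $L$ at time one, and the first is the identity near $p$.

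Let $K$ be the simply connected group of $\mathfrak k=\fm\Gamma(L)/\fm^{r+1}\Gamma(L)$, and let $\kappa\in K$ be the endpoint of the path generated by $\eta(\cdot,1)$. We have shown that $\exp(\bar v)\gamma=\kappa\gamma$, and that $\kappa$ acts trivially on $J^{r-1}_pL$.

The algebra $\mathfrak k$ acts faithfully on $J^{r-1}_pL$: if $a$ vanishes to order exactly $j\in\{1,\dots,r\}$ at $p$, then some $[a,b]$ vanishes to order exactly $j-1$. The kernel of $\mathfrak k\to\mathfrak{gl}(T_pM)$ acts by nilpotent operators. So the kernel $K'$ of $K\to\widetilde{GL}{}^+(T_pM)$, which is connected, acts faithfully. Since $\kappa$ acts trivially on $T_pM$ and $\pi_1(GL_n^+)=\mathbb Z/2$, we have $\kappa^2\in K'$, and so $\kappa^2=1$. As $\exp(\bar v)$ is central, $\exp(2\bar v)\gamma=\kappa^2\gamma=\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:monodromy}]
Assume that the monodromy groups are not discrete. Then their closures contain lines. So there is a nowhere vanishing parallel section $c$ over the chart $U$ with $\R c(p)\subseteq\overline{\mathcal M_p}$ for all $p\in U$. We show that $\lambda_t(c)=0$. This gives $I(c(x))=0$, which is absurd because $I$ is the identity on $L$.

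Let $m$ bound the order of $l\mapsto\Xi(l)(\gamma)$, for $l$ supported in $B$ and $\gamma$ near $x$. By Lemma \ref{lem:period}, we have $\Xi(fc)(\gamma)=0$ for each $f\in C^\infty_c(B)$ whose differential has vanishing $m$-jet at the points of $Z_\gamma$.

The ring $S_\K$ is generated over $\K$ by the $z_i$. Choose a real linear combination $\ell$ of the $z_i$ which separates its finitely many geometric points. Choose also $2d+1$ functions $\chi_j\in C_c^\infty(B)$, equal to $1$ near $x$, whose differentials have disjoint supports. For each $\gamma$ near $x$, one of the $\chi_j$ is locally constant near $Z_\gamma$. For this $j$ and a real polynomial $F$, the vector $\Xi(\chi_jF(\ell)c)(\gamma)$ depends only on the $m$-jets of the derivative $F'$ at $2d$ points or fewer. Hence $\Xi(\chi_jc)(\gamma)=0$, and each component of the Hankel matrix
\[
\Bigl(\tfrac{1}{k+k'+1}\,\Xi\bigl(\chi_j\,\ell^{\,k+k'+1}c\bigr)(\gamma)\Bigr)_{k,k'\geq0}
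\]
has rank at most $2d(m+1)$.

Fix a component of $\Xi(\chi_jc)$, or a minor of size $2d(m+1)+1$ of a component of this matrix. Its product over all $j$ vanishes near $x$. The factors have the same Taylor series, and $\cO$ is a domain, so this Taylor series is zero. Therefore $\lambda(c)=0$, and each component of the sequence $\lambda(\ell^{k+1}c)/(k+1)$ satisfies a linear recurrence over $\K$. This means that there is a non-zero polynomial $P\in\K[X]$ such that
\[
\lambda(F(\ell)c)=0\quad\text{for all }F\in\K[X]\text{ with }P\mid F' .
\]
By the Chinese remainder theorem, we can choose $F$ congruent to $1$ modulo high powers of the minimal polynomials of $\ell$ at the points in $T$, and congruent to $0$ modulo high powers of all other irreducible factors of $P$ and of the minimal polynomial of $\ell$ in $S_\K$. Then $P$ divides $F'$, and $F(\ell)=e$. By \eqref{eq:lambdat} we get $\lambda_t(c)=0$.
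\end{proof}

\section{Two Lie rackoids that are not hemisemidirect}\label{app:examples}
Let $\operatorname{Diff}(M)$ act smoothly on $\cR$, compatibly with $s$, $t$ and the units. Then $\Sigma\rhd\gamma=\underline\Sigma\cdot\gamma$ defines a Lie rackoid. We give two examples of this kind in which $N$ has no invariant complement.

\subsection*{A first order bracket in dimension one}
Let $M=\R$ and $\cR=\R^3$, with $s(x,y,w)=x$, $t(x,y,w)=y$ and units $(x,x,0)$. Set
\[
\phi\cdot(x,y,w)=\Bigl(\phi(x),\ \phi(y),\ \frac{\phi(y)-\phi(x)}{y-x}\bigl(w+(y-x)\log|\phi'(x)|\bigr)\Bigr).
\]
The difference quotient extends to a smooth non-vanishing function on $\R^2$. The formula defines an action, because for $x\neq y$ it adds $\log|\phi'(x)|$ to $w/(y-x)$. The tangent Leibniz algebroid is $T\R\oplus T\R$, with the first order bracket
\[
\lb(X_1,W_1),(X_2,W_2)\rb=\bigl([X_1,X_2],\ [X_1,W_2]-X_1'X_2\bigr).
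\]
Here $N=0\oplus T\R$, and $(x\partial_x,0)$ acts on the fibre at the origin by a non-trivial Jordan block. So $N$ has no invariant complement.

\subsection*{A second order bracket in any dimension}
Let $\cR$ be the manifold of linear isomorphisms $T_xM\to T_yM$, with the action of $\operatorname{Diff}(M)$ by conjugation. The tangent Leibniz algebroid is $J^1TM$ with the bracket $\lb a,b\rb=[j^1\rho(a),b]$, which is of second order in $a$. We have $N=T^*M\otimes TM$. An invariant complement would be a linear connection preserved by all vector fields, and there is none. The conditions of Theorem \ref{thm:I} hold with the first order operator $I_xa=j^1_x\rho(a)$.

\end{document}
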